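\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\MA}{\mathfrak M}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\ind}{\mathbf 1}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\title{Two Primes, Two Fibonacci Numbers and a Power of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
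\maketitle

\begin{abstract}
We show that every sufficiently large even integer is a sum of two primes, two Fibonacci numbers and one power of two. One of the Fibonacci numbers may be replaced by a Lucas number. The proof combines the circle method with a dense model for the primes, and it uses the recently proved Riemann hypothesis for Dirichlet $L$-functions.
\end{abstract}
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 11P32; Secondary 11B39, 11N36, 11P55.\par
\noindent\textbf{Keywords.} Goldbach--Linnik problem, Fibonacci numbers, Lucas numbers, Selberg sieve, dense model.

\section{Introduction}\label{sec:intro}
Write $F_n$ and $L_n$ for the Fibonacci and Lucas numbers. Both satisfy $U_{n+2}=U_{n+1}+U_n$, and $(F_0,F_1)=(0,1)$, $(L_0,L_1)=(2,1)$. In our representations all indices and exponents are positive, and summands need not be distinct.

The Goldbach--Linnik problem asks how few terms of exponentially growing sequences must be added to two primes in order to reach every large integer of the appropriate parity. Linnik~\cite{Linnik} showed that boundedly many powers of two are enough. After work of Heath-Brown and Puchta~\cite{HBP}, Pintz and Ruzsa~\cite{PR}, and Johnston and Trudgian~\cite{JT}, the number was brought down by Li and Liu~\cite{LL} to six, and to five under the generalized Riemann hypothesis (GRH). Four powers suffice under the Elliott--Halberstam conjecture~\cite{JT}. Sun, who has conjectured that every integer above $4$ is an odd prime plus two positive Fibonacci numbers, introduced the version for second-order recurrences. The following results are known.

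\begin{theorem}[Sun~\cite{Sun}; Shen--Xu~\cite{SX}]
Every sufficiently large integer is a sum of two primes and six Fibonacci numbers. For each $u\in\{1,2,3,4\}$ it is also a sum of two primes, $u$ Fibonacci numbers and $5-u$ Lucas numbers.
\end{theorem}

We prove that three lacunary summands suffice if one of them is a power of two.

\begin{theorem}\label{thm:main}
Every sufficiently large even integer $N$ can be written in each of the forms
\begin{equation}\label{eq:repr}
 N=p_1+p_2+F_a+F_b+2^c,\qquad N=p_1+p_2+F_a+L_b+2^c,
\end{equation}
with primes $p_1,p_2$ and positive integers $a,b,c$.
\end{theorem}

The same statement follows for odd $N$, with the Mersenne number $2^c-1$ in place of $2^c$.

\begin{corollary}\label{cor:count}
For large even $N$, each equation in~\eqref{eq:repr} has $\gg N\log N$ solutions $(p_1,p_2,a,b,c)$.
\end{corollary}

The proof uses GRH for Dirichlet $L$-functions, for which we cite \cite[Theorem 1.1]{Liu}; see also~\cite{AC}. It enters only through the classical consequences \eqref{eq:GRH2} and \eqref{eq:GRH1}. A reader who prefers not to rely on these recent preprints should regard Theorem~\ref{thm:main} and Corollary~\ref{cor:count} as conditional on GRH. We also quote two computer-assisted averages of the singular series from \cite{Sun,SX}. All other numerical work can be done by hand.

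In the usual approach, two of the lacunary summands are spent on a mean-square estimate. This bounds the minor arcs by about three times the main term. Each further summand gains a factor of about $0.7$, which is far too little when only one is left. Our argument lets all three summands contribute a gain. It has three parts.

First, we replace the primes by a function of bounded mean square (Proposition~\ref{prop:model}). Suppose that $\Phi(x)$ is an average of values $H(x+h)$ over lacunary shifts $h$. The substitution $y=x+h+h'$ shows that the correlation of $\Phi^2$ with a sieve weight is controlled by four-point correlations of that weight. We combine this with Graham's mean-square estimate~\cite{Graham}. On a set of minor-arc frequencies of measure $N^{-\delta}$, the resulting model has mean square at most about $5-4\delta$. Dense models and the smooth sieve weights used here go back to Green and Tao~\cite{GT1,GT2}. Their construction by the separation theorem is due to Gowers~\cite{Gowers} and to Reingold, Trevisan, Tulsiani and Vadhan~\cite{RTTV}.

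Second, we give each representation a periodic weight. With this weight the small primes cause no loss on the minor arcs, and the main term can be bounded by means of the averages in \cite{Sun,SX}.

Third, we prove a joint large-deviation estimate for the Fibonacci sum and the sum over powers of two. It rests on the irrationality of $\log\phi/\log2$, where $\phi=(1+\sqrt5)/2$. The averaging over scales follows the idea of Peres and Shmerkin~\cite{PS} for sums of Cantor sets. For the powers of two we use an identity of Li and Liu~\cite{LL}.

The estimates are stated in Section~\ref{sec:defs}, applied in Section~\ref{sec:mainpf}, and proved in Section~\ref{sec:proofs}.

\section{Notation and the main estimates}\label{sec:defs}
\subsection{Averaging operators and local densities}
Put $e(t)=\exp(2\pi it)$, $\T=\R/\Z$, $\LL=\log N$ and $\beta=\phi^3$. For a function $g$ on $\Z$, let $\widehat g(\alpha)=\sum_ng(n)e(n\alpha)$, and let $\|g\|_p$ be its $\ell^p$ norm. The symbols $\mu,\varphi,\tau$ denote the M\"obius, Euler and divisor functions, and $c_q$ is the Ramanujan sum. For $h\ne0$ let
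\[
 \Sg(h)=\prod_p\Bigl(1+\frac{c_p(h)}{(p-1)^2}\Bigr).
\]

Parameters are chosen in the following order: $\eta\in(0,1/100)$, then $\eps>0$, then a large $z$, and finally a large even $N$. Implied constants may depend on $\eta$. They depend on $\eps$ or $z$ only where this is indicated. The notation $o(\cdot)$ refers to $N\to\infty$ with all other parameters fixed.

Let $U^{(1)}=F$, and let $U^{(2)}$ be either $F$ or $L$. Put $Q=\prod_{p\le z}p$. Let $\varpi$ be a multiple of $3$ which is a period modulo $Q$ of $(F_a)$, $(L_a)$ and $(2^c)_{c\ge1}$. Let $J$ and $K$ be the largest multiples of $\varpi$ with $\beta^J\le N/\LL$ and $2^K\le N/\LL$. We write $\E_a$ or $\E_b$ for the average over the indices in $[1,3J]$ that are not divisible by $3$. The corresponding Fibonacci and Lucas numbers are odd. We write $\E_c$ for the average over $1\le c\le K$, and $\E_y$ for the average over $y\bmod Q$. For $i=1,2$ define
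\[
 A_ig(n)=\E_a\,g(n-U_a^{(i)}),\qquad Bg(n)=\E_c\,g(n-2^c),\qquad G(\alpha)=\E_c\,e(2^c\alpha).
\]
The local densities and the associated weights are
\[
 D(n)=\frac Q{\varphi(Q)}\ind_{(n,Q)=1},\qquad v_i=A_iD,\qquad \omega_i=(v_i+\eta)^{-1/2},\qquad T_ig=\omega_i\,A_ig.
\]
The function $v_i$ has period $Q$ and mean one. It vanishes on odd integers and does not depend on $N$. We call $g\in\ell^2(\Z)$ \emph{admissible} if it is supported on integers coprime to $Q$, and we then put $\|g\|_*^2=\varphi(Q)Q^{-1}\|g\|_2^2$.

\begin{lemma}[Sun {\cite[Proposition 4.1]{Sun}}; Shen--Xu {\cite[Appendix B]{SX}}]\label{lem:cited}
Let $\sigma_F=2.1985$ and $\sigma_L=2.255$. For $U\in\{F,L\}$,
\[
 \limsup_{J\to\infty}\ \E_a\E_b\,\ind_{U_a\ne U_b}\,\Sg(U_a-U_b)<\sigma_U .
\]
\end{lemma}

\subsection{Major arcs}
Let $f(n)=\log n$ if $n$ is a prime in $(\sqrt N,N]$, and $f(n)=0$ otherwise. For measurable $E\subseteq\T$ put
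\[
 I_E(g_1,g_2)=\int_E\widehat{T_1g_1}(\alpha)\,\widehat{T_2g_2}(\alpha)\,G(\alpha)\,e(-N\alpha)\dd\alpha .
\]
Then
\begin{equation}\label{eq:count}
 I_\T(f,f)=\frac1{4J^2K}\sum f(p_1)f(p_2)\,\omega_1(p_1+U_a^{(1)})\,\omega_2(p_2+U^{(2)}_b),
\end{equation}
where the sum runs over the solutions of $N=p_1+p_2+U_a^{(1)}+U_b^{(2)}+2^c$ with $a,b,c$ in the above ranges. Set
\[
 P=N^{1/2-\eta},\qquad \MA=\{\alpha:\operatorname{dist}(qQ\alpha,\Z)\le P/N\text{ for some }1\le q\le P\},\qquad\m=\T\setminus\MA .
\]
A measurable set $E\subseteq\T$ is \emph{invariant} if $E+1/Q=E$. Both $\MA$ and $\m$ are invariant. For invariant $E$, the projection $\Pi_E$ defined by $\widehat{\Pi_Eg}=\ind_E\widehat g$ commutes with multiplication by functions of period $Q$. It therefore commutes with $T_i$ and preserves admissibility.

\begin{lemma}\label{lem:major}
For sufficiently large $z$,
\[
 \operatorname{Re}I_\MA(f,f)\ge\bigl(0.8668-2\sqrt\eta-2/z-o(1)\bigr)N .
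\]
\end{lemma}

\subsection{Minor arcs}
For a class $j\bmod\varpi$ with $3\nmid j$, let $Y_{i,j}(\alpha)$ be the average of $e(U_a^{(i)}\alpha)$ over the indices $a\le3J$ in that class. With $\E_j$ denoting the average over these classes, put
\[
 y_i(\alpha)=\bigl(\E_j|Y_{i,j}(\alpha)|^2\bigr)^{1/2}\quad(i=1,2),\qquad
 y_3(\alpha)=\max_{k\bmod Q}|G(\alpha+k/Q)|,\qquad Y=(y_1y_2y_3)^{1/3}.
\]
These functions have period $1/Q$ and take values in $[0,1]$.

\begin{lemma}\label{lem:fibre}
If $g_1,g_2$ are admissible and $E$ is invariant, then $\|T_ig_i\|_2\le\|g_i\|_*$ and
\[
 |I_E(g_1,g_2)|\le\bigl(\sup_EY\bigr)^3\,\|g_1\|_*\|g_2\|_* .
\]
\end{lemma}

\begin{lemma}\label{lem:large}
For fixed $0<y\le1$ we have $\meas\{Y\ge y\}\le N^{-\delta(y)+o(1)}$, where
\[
 \delta(y)=\begin{cases}4y^2/3,&y\le3/8,\\ 1.286\,y-0.288,&y>3/8.\end{cases}
\]
\end{lemma}

\begin{proposition}\label{prop:model}
Let $i\in\{1,2\}$, and let $E\subseteq\m$ be invariant with $\meas E\le N^{-\delta+o(1)}$, where $\delta\ge0$ is fixed. Suppose that one of the following holds:
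\[
 \text{\rm(a) } m=9;\qquad
 \text{\rm(b) } 2\eta<\delta\le\tfrac12,\ \ m=(5-4\delta)(1+10\eta);\qquad
 \text{\rm(c) } \delta>\tfrac12+2\eta,\ \ m=0.
\]
If $z$ is large in terms of $\eta$ and $\eps$, and $N$ is large, then there is an admissible $g$ with
\[
 \|g\|_*^2\le mN,\qquad\|\Pi_EBT_i(f-g)\|_2\le\eps\sqrt N .
\]
Moreover, $\|T_if\|_2\ll\sqrt N$.
\end{proposition}

\section{Proof of the main results}\label{sec:mainpf}
\subsection{The representation theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\delta(y)$ is increasing, and it equals $1/2$ at $y_*=788/1286=0.61275\ldots$. Direct integration gives
\begin{align*}
 \int_0^{y_*}(5-4\delta(y))\,3y^2\dd y
 &=5y_*^3-\tfrac{16}5\bigl(\tfrac38\bigr)^5-3.858\Bigl(y_*^4-\bigl(\tfrac38\bigr)^4\Bigr)+1.152\Bigl(y_*^3-\bigl(\tfrac38\bigr)^3\Bigr)\\
 &=0.8633\ldots.
\end{align*}
Let $\ell$ be a positive integer. Put $m_0=9$. For $1\le k\le\ell$, put $\delta_k=\delta(k/\ell)$ and
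\[
 m_k=\begin{cases}(5-4\delta_k)(1+10\eta),&\delta_k\le1/2,\\0,&\delta_k>1/2.\end{cases}
\]
We fix $\ell$ so large, and then $\eta$ so small, that
\begin{equation}\label{eq:riemann}
 \sum_{k=0}^{\ell}\frac{(k+1)^3-k^3}{\ell^3}\,m_k<0.864 .
\end{equation}
We also require that $\eta<10^{-8}$, that $\delta_1>2\eta$, and that no $\delta_k$ lies in $(1/2,1/2+2\eta]$.

Partition $\m$ into the invariant sets $E_j=\{\alpha\in\m:j\le\ell Y(\alpha)<j+1\}$, $0\le j\le\ell$. By Lemma~\ref{lem:large}, Proposition~\ref{prop:model} applies to $\bigcup_{j\ge k}E_j$ with $m=m_k$. Call the resulting functions $g_i^{(k)}$. For each $i$ and $j$, let $g_{i,j}$ be a function of least norm among $\Pi_{E_j}g_i^{(k)}$, $0\le k\le j$. Then
\[
 \|\Pi_{E_j}BT_i(f-g_{i,j})\|_2\le\eps\sqrt N,\qquad
 \sum_{j\ge k}\|g_{i,j}\|_*^2\le\sum_{j\ge k}\|\Pi_{E_j}g_i^{(k)}\|_*^2\le m_kN .
\]
The factor $G$ in $I_E$ may be attached to either of the other two transforms. Hence Cauchy's inequality gives
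\[
 |I_{E_j}(f-g_{1,j},f)|+|I_{E_j}(g_{1,j},f-g_{2,j})|\le\eps\sqrt N\bigl(\|T_2f\|_2+\|T_1g_{1,j}\|_2\bigr)\ll\eps N .
\]
By Lemma~\ref{lem:fibre}, summation by parts and~\eqref{eq:riemann},
\[
 |I_\m(f,f)|\le\sum_{j=0}^\ell\Bigl(\frac{j+1}\ell\Bigr)^3\,\frac{\|g_{1,j}\|_*^2+\|g_{2,j}\|_*^2}2+O(\ell\eps N)\le\bigl(0.864+O(\ell\eps)\bigr)N .
\]
Choose $\eps$ so that this is at most $0.865N$. For large $z$ and $N$, Lemma~\ref{lem:major} gives $\operatorname{Re}I_\MA(f,f)\ge0.866N$. Therefore
\begin{equation}\label{eq:final}
 I_\T(f,f)\ge N/1000,
\end{equation}
and the sum in~\eqref{eq:count} is not empty.
\end{proof}

\subsection{The number of representations}
\begin{proof}[Proof of Corollary~\ref{cor:count}]
Each term of the sum in~\eqref{eq:count} is at most $\LL^2/\eta$, and $J^2K\gg\LL^3$. By~\eqref{eq:final} there are $\gg N\LL$ terms.
\end{proof}

\section{Proofs of the estimates}\label{sec:proofs}
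For a class $r\bmod Q$, we write $\widehat g_r$ for the Fourier transform of the restriction of $g$ to that class. We take $z$ large, so that $\prod_{p>z}(1-(p-1)^{-2})\ge1-2/z$.

\subsection{The local main term}
We have $\E_yD(y)D(y+h)=\prod_{p\le z}(1+c_p(h)/(p-1)^2)$. For $h\ne0$ this is at most $\Sg(h)/(1-2/z)$. Expand $\E_yv_i(y)^2$, which is independent of $N$, and let $N\to\infty$. Lemma~\ref{lem:cited} gives, for large $z$,
\begin{equation}\label{eq:v2}
 \E_yv_1(y)^2\le2.1985,\qquad\E_yv_2(y)^2\le2.255 .
\end{equation}

\begin{lemma}\label{lem:local}
For every even $n$, we have $\E_y(\omega_1v_1)(y)\,(\omega_2v_2)(n-y)\ge0.8668-2\sqrt\eta$.
\end{lemma}
\begin{proof}
Put $\gamma=1+1/\sqrt2$, so that $\gamma-\frac12=\gamma/\sqrt2$. For $x_1,x_2\ge0$ and $\lambda>0$ we claim that
\begin{equation}\label{eq:sqrt}
 \sqrt{x_1x_2}\ge\gamma(x_1+x_2)-\lambda(x_1^2+x_2^2)-\frac{\gamma^2}{4\lambda}.
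\end{equation}
With $s=x_1+x_2$ and $u=\sqrt{x_1x_2}\in[0,s/2]$, the difference of the two sides is $u+\lambda(s^2-2u^2)-\gamma s+\gamma^2/(4\lambda)$. This is concave in $u$. It is a perfect square at $u=0$ and at $u=s/2$, which proves the claim.

Apply~\eqref{eq:sqrt} to $x_1=v_1(y)/2$ and $x_2=v_2(n-y)/2$, and average over the even classes $y$. Each $x_i$ has mean one. By~\eqref{eq:v2}, the mean of $x_1^2+x_2^2$ is at most $2.22675$. The best choice of $\lambda$ gives
\[
 \E_y\sqrt{v_1(y)v_2(n-y)}\ge\gamma\bigl(2-\sqrt{2.22675}\bigr)>0.8668 .
\]
It remains to note that $\sqrt{v_i}-\sqrt\eta\le\omega_iv_i\le\sqrt{v_i}$ and $\E_y\sqrt{v_i(y)}\le1$.
\end{proof}

\subsection{The major arcs}
\begin{proof}[Proof of Lemma~\ref{lem:major}]
Put $u(\xi)=\sum_{1\le n\le N}e(n\xi)$ and $W(\chi,\xi)=\sum_nf(n)\chi(n)e(n\xi)-\ind_{\chi=\chi_0}u(\xi)$. GRH and Gallagher's lemma give
\begin{equation}\label{eq:GRH2}
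 \int_{|\xi|\le X/N}|W(\chi,\xi)|^2\dd\xi\ll X\LL^4\qquad(1\le X\le\sqrt N)
\end{equation}
for characters of modulus at most $\sqrt N$; see \cite[Lemma 1]{KPP}. Passing from the von Mangoldt function to $f$ changes $W$ by $O(\sqrt N)$, which is acceptable.

The set $\MA$ is the disjoint union of the arcs $\alpha=k/(qQ)+\xi$, where $q\le P$, $k\bmod qQ$, $(k,q)=1$ and $|\xi|\le P/(qQN)$. On such an arc,
\[
 \widehat f_r(\alpha)=\frac1{\varphi(qQ)}\sum_{\substack{x\bmod qQ,\ (x,qQ)=1\\x\equiv r\ (Q)}}e\Bigl(\frac{kx}{qQ}\Bigr)\Bigl(u(\xi)+\sum_{\chi\bmod qQ}\overline\chi(x)W(\chi,\xi)\Bigr).
\]
By orthogonality in $k$ and $x$ and by~\eqref{eq:GRH2}, the part involving $W$ has square integral $O_z(P^2\LL^4)$ over $\MA$.

Consider the coefficient of $u(\xi)$. If a prime $p$ divides both $q$ and $Q$, the substitution $x\mapsto x+qQ/p$ shows that it vanishes. Otherwise write $k/(qQ)=k_1/q+k_2/Q$; the coefficient is then $\mu(q)D(r)e(rk_2/Q)/(\varphi(q)Q)$. The part involving $u$ thus has square integral $O_z(N\LL)$. Now sum over $k_1,k_2$, and complete the integral over $\xi$ and the sum over $q$, at a cost of $N^{1+o(1)}/P$. Uniformly for $N/2\le n\le N$, we obtain
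\[
 \int_\MA\widehat f_r(\alpha)\widehat f_{r'}(\alpha)e(-n\alpha)\dd\alpha
 =\frac nQ\,D(r)D(r')\,\ind_{r+r'\equiv n\ (Q)}\prod_{p>z}\Bigl(1+\frac{c_p(n)}{(p-1)^2}\Bigr)+o(N).
\]
Take $n=N-U_a^{(1)}-U_b^{(2)}-2^c=(1+o(1))N$. Multiply by $\omega_1(r+U_a^{(1)})\omega_2(r'+U_b^{(2)})$, sum over $r,r'$, and average over $a,b,c$. This gives
\[
 \operatorname{Re}I_\MA(f,f)\ge(1-2/z)\,N\,\E_c\E_y(\omega_1v_1)(y)\,(\omega_2v_2)(N-2^c-y)-o(N).
\]
Since $N-2^c$ is even, Lemma~\ref{lem:local} completes the proof.
\end{proof}

\subsection{The weighted operators}
\begin{proof}[Proof of Lemma~\ref{lem:fibre}]
Let $g$ be admissible. For each class $r\bmod Q$,
\[
 \widehat{(T_ig)}_r(\alpha)=\omega_i(r)\,\E_j\,Y_{i,j}(\alpha)\,\widehat g_{r-U_j^{(i)}}(\alpha).
\]
Only those $j$ with $(r-U_j^{(i)},Q)=1$ contribute, and their proportion is $v_i(r)\varphi(Q)/Q$. Since $\omega_i^2v_i\le1$, Cauchy's inequality and summation over $r$ give
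\[
 \sum_r\bigl|\widehat{(T_ig)}_r(\alpha)\bigr|^2\le y_i(\alpha)^2\,\frac{\varphi(Q)}Q\sum_r|\widehat g_r(\alpha)|^2 .
\]
By Parseval's identity on $\Z/Q\Z$, this is the same as
\[
 \sum_{k\bmod Q}\bigl|\widehat{T_ig}(\alpha+k/Q)\bigr|^2\le y_i(\alpha)^2\,\frac{\varphi(Q)}Q\sum_{k\bmod Q}|\widehat g(\alpha+k/Q)|^2 .
\]
Integration over $[0,1/Q)$ proves the first assertion. For the second, write $I_E$ as an integral over $E\cap[0,1/Q)$ of a sum over $k$. Bound $G$ by $y_3$, and apply Cauchy's inequality first to the sum and then to the integral.
\end{proof}

\subsection{Joint large deviations}
Let $U\in\{F,L\}$. Given $0<\theta\le1.286$, put $t=\theta\log\phi$ and $s=(\theta\log2)/3$. Define $\sigma\in(0,1)$ by $\sigma-\sigma^2/4=s$, and set
\[
 V_1=\frac{2\log\cosh t}{\log\beta},\qquad V_2=\frac{\sigma^2}{4\log2},\qquad V=\max(V_1+V_2,\ \theta-1).
\]
In this subsection, sums over $a$ omit the multiples of $3$, and implied constants may depend on $z$.

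\begin{lemma}\label{lem:moment}
Let $t_a\ge0$ have period $\varpi$ and satisfy $\E_at_a^2\le t^2$. For arbitrary real phases $\xi_a,\xi'_c$,
\[
 \int_0^1\exp\Bigl(\sum_{a\le3J}t_a\cos(2\pi U_a\alpha+\xi_a)+s\sum_{c\le K}\cos(2\pi2^c\alpha+\xi'_c)\Bigr)\dd\alpha\le N^{V+o(1)}.
\]
\end{lemma}
\begin{proof}
We have $U_a=\kappa\phi^a+O(\phi^{-a})$ with $\kappa\in\{1/\sqrt5,1\}$, so we may replace $U_a$ by $\kappa\phi^a$.

\emph{Step 1: the recurrence sum.} For $\zeta\ge0$, let $p_\zeta$ be the polynomial of degree at most three that interpolates $e^{\zeta x}$ at $-1,0,0,1$. The remainder formula shows that $p_\zeta(x)\ge e^{\zeta x}$ on $[-1,1]$. The mean of the trigonometric polynomial $p_\zeta(\cos\xi)$ equals its mean over the multiples of $\pi/2$, which is $\cosh^2(\zeta/2)$.

Consider the product of the functions $p_{2t_a}(\cos2\pi\kappa\phi^ax)$ over the $a\in(3k_0,3k_1]$ in one class modulo $3$. Consecutive frequencies have ratio $\beta>4$. In the expanded product, every term other than the product of the means therefore has a frequency of modulus at least $(1-3/(\beta-1))\kappa\beta^{k_0}$. Integrate the product against translates of a Fej\'er kernel whose spectrum lies inside this gap. Then combine the two classes by Cauchy's inequality. On every interval of length $\gg\beta^{-k_0}$, the mean of $\exp(\sum_{3k_0<a\le3k_1}t_a\cos2\pi\kappa\phi^ax)$ is
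\begin{equation}\label{eq:locF}
 \ll\prod_{3k_0<a\le3k_1}\cosh t_a\ll\beta^{(k_1-k_0)V_1}.
\end{equation}
The last step uses periodicity and the concavity of $x\mapsto\log\cosh\sqrt x$.

\emph{Step 2: the powers of two.} This step follows \cite[Section 5]{LL}. The function $h(x)=e^{\sigma\cos2\pi x}/\cosh(\sigma\cos2\pi x)$ satisfies $h(x)+h(x+\frac12)=2$. By induction, $\prod_{k_0\le k<k_1}h(2^kx)$ has mean one over its period $2^{-k_0}$. Also
\[
 \log h(x)\ge\sigma\cos2\pi x-\tfrac14\sigma^2-\tfrac14\sigma^2\cos4\pi x .
\]
Hence, on every interval of length $\gg2^{-k_0}$, the mean of $\exp(s\sum_{k_0\le k<k_1}\cos2\pi2^kx)$ is
\begin{equation}\label{eq:loc2}
 \ll2^{(k_1-k_0)V_2}.
\end{equation}

\emph{Step 3: one block.} Let $n$ be a large fixed multiple of $\varpi$, and put $M=\beta^n$. The implied constants below do not depend on $n$. Define
\[
 R_1(x)=\exp\Bigl(\sum_{a\le3n}t_a\cos2\pi\kappa\phi^ax\Bigr),\qquad
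 R_2(x)=\exp\Bigl(s\sum_{0\le k<\lfloor\log_2M\rfloor}\cos2\pi2^kx\Bigr),
\]
\[
 Z(\lambda)=\int_\R R_1(x)R_2(\lambda x)e^{-\pi x^2}\dd x\qquad(1\le\lambda\le2).
\]
Put $\theta_1=2\theta/3$ and $\theta_2=\theta/3$. Let $0\le u\le1$. Bound the terms with frequency below $M^u$ trivially, and use \eqref{eq:locF} and \eqref{eq:loc2} for the others. This shows that the mean of $R_j$ over any interval of length $\gg M^{-u}$ is $\ll M^{u\theta_j+(1-u)V_j}$.

Now $\int_1^2R_2(\lambda x)\dd\lambda$ is the mean of $R_2$ between $x$ and $2x$. Consequently a dyadic range $|x|\asymp M^{-u}$ contributes
\[
 \ll M^{-u}M^{u\theta+(1-u)(V_1+V_2)}\le M^V
\]
to $\int_1^2Z(\lambda)\dd\lambda$. The ranges $|x|\le1/M$ and $|x|\ge1$ contribute $O(M^{\theta-1})$ and $O(M^{V_1+V_2})$, respectively. Thus
\begin{equation}\label{eq:Z}
 \int_1^2Z(\lambda)\dd\lambda\ll nM^V .
\end{equation}

\emph{Step 4: all blocks.} Let $\Psi_i(\alpha)$ be the factor of the integrand formed by the terms with $3ni<a\le3n(i+1)$ and $M^i\le2^c<M^{i+1}$. Let $\lambda_iM^i$ be the least of these powers of two. There are $(1+o(1))\LL/\log M$ complete blocks, and the number of remaining terms is bounded independently of $N$.

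For any $\alpha_0$, expand $\Psi_i(\alpha_0+M^{-i}x)$ into exponentials and integrate against $e^{-\pi x^2}$. The Gaussian has positive Fourier transform, so the result can only increase if all phases are replaced by zero. Hence the mean of $\Psi_i$ over any interval of length $M^{-i}$ is $O(Z(\lambda_i))$.

Let $X_i$ be the supremum of the means of $\prod_{j\ge i}\Psi_j$ over intervals of length $M^{-i}$. On an interval of length $M^{-i-1}$, the function $\log\Psi_i$ varies by $O(1)$. Covering by such intervals, we find that $X_i\ll Z(\lambda_i)X_{i+1}$.

Since $\log_2M$ is irrational, the numbers $\log_2\lambda_i\equiv-i\log_2M$ are equidistributed modulo one. By Jensen's inequality and~\eqref{eq:Z}, the limiting mean of $\log Z(\lambda_i)$ is at most $V\log M+O(\log n)$. The integral in the lemma is therefore at most $N^{V+O((\log n)/n)+o(1)}$. As $n$ is arbitrary, the lemma follows.
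\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
If $Y(\alpha)\ge y$, then $2y_i(\alpha)+y_3(\alpha)\ge3y$ for $i=1$ or $i=2$, by the inequality of the arithmetic and geometric means. Take $U=U^{(i)}$, $t_a=t|Y_{i,a}(\alpha)|/y_i(\alpha)$ and $\xi_a=-\arg Y_{i,a}(\alpha)$. Take $\xi'_c=2\pi2^ck/Q-\arg G(\alpha+k/Q)$, where $k$ attains the maximum defining $y_3(\alpha)$. At $\alpha$, the exponent in Lemma~\ref{lem:moment} is
\[
 2Jt\,y_i(\alpha)+Ks\,y_3(\alpha)\ge(\theta y-o(1))\LL .
\]
These parameters range over a compact set that does not depend on $N$. We may replace that set by a finite net, losing an arbitrarily small multiple of $\LL$. Markov's inequality now gives $\meas\{Y\ge y\}\le N^{V-\theta y+o(1)}$.

For $\theta=1.286$ we have $\cosh t<1.1977$ and $\sigma<0.3233$. Thus $V_1<0.25$, $V_2<0.038$ and $V\le0.288$, which proves the case $y>3/8$. For $\theta\le1$ we have $\sigma\le1.09s$, and so
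\[
 V\le\Bigl(\frac{\log\phi}3+\frac{1.09^2\log2}{36}\Bigr)\theta^2\le\frac3{16}\theta^2 .
\]
The choice $\theta=8y/3$ proves the case $y\le3/8$.
\end{proof}

\subsection{A Romanoff-type average}
Let $h_1,\dots,h_r$ be sums of boundedly many random powers $2^c$, with independent exponents uniformly distributed in $[1,K]$. Suppose that $r\le4$, and that each difference $h_i-h_j$ has the form $\pm2^c$ plus terms not involving that exponent. Put $\Delta=\prod_{i<j}(h_i-h_j)$. The next lemma is proved by Romanoff's argument~\cite{Rom}.

\begin{lemma}\label{lem:rom}
For fixed $C$ there is a bounded function $\epsilon(x)$, tending to zero as $x\to\infty$, such that
\[
 \E\,\ind_{\Delta\ne0}\sum_{q\mid\Delta,\ q\ge x}\frac{\mu(q)^2\tau(q)^C}q\le\epsilon(x)+o(1)\qquad(x\ge1).
\]
\end{lemma}
\begin{proof}
Write $b(q)$ for the summand. For every positive integer $H$ we have $\sum_{q\mid H}b(q)\ll(\log\log16H)^{O(1)}$. Let $d(q)$ be the largest order of $2$ modulo an odd prime factor of $q$, with $d(q)=1$ if there is no such factor. The probability that $q\mid\Delta$ is $\ll1/d(q)+1/K$.

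Every squarefree $q$ with $d(q)\le X$ divides $2\prod_{k\le X}(2^k-1)$. Hence $\sum_{d(q)\le X}b(q)\ll(\log3X)^{O(1)}$, and $\sum_qb(q)/d(q)$ converges. Its tail supplies $\epsilon(x)$. For the term $1/K$, let $H$ be the product of all possible nonzero values of $|\Delta|$. Only divisors of $H$ occur, and $\log H\le\LL^{O(1)}$. This term therefore contributes $(\log\LL)^{O(1)}/K=o(1)$.
\end{proof}

\subsection{The sieve weight}
Fix a smooth real function $\vartheta$ supported in $[-1,1]$, with $\vartheta(0)=1$ and $c_\vartheta=\int_0^1\vartheta'(x)^2\dd x\le1+\eta$. Put $R_0=N^{1/8-\eta}$. For $1\le R\le N$ and $1\le n\le N$ define
\begin{gather*}
 w(n)=\sum_{d\mid n}\mu(d)\,\vartheta\Bigl(\frac{\log d}{\log R_0}\Bigr),\qquad
 \nu(n)=\frac{\log R_0}{c_\vartheta}\,w(n)^2,\\
 \Lambda_R(n)=\sum_{d\mid n,\ d\le R}\mu(d)\log\frac Rd,\qquad\rho=w\Lambda_R .
\end{gather*}
These functions are taken to be zero outside $[1,N]$. Since $w=1$ on the support of $f$, we have $f\ll\nu$ and
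\begin{equation}\label{eq:factor}
 f-\rho=w\,(f-\Lambda_R).
\end{equation}
Write $\vartheta(x)=\int_\R\Theta(t)e^{-(1+it)x}\dd t$, with $\Theta$ rapidly decreasing. Then
\begin{equation}\label{eq:wint}
 w(n)=\int_\R\Theta(t)\prod_{p\mid n}(1-p^{-s})\dd t,\qquad s=\frac{1+it}{\log R_0}.
\end{equation}

The following correlation formula is standard; compare \cite[Appendix D]{GT2}. We include a proof because the shifts may be as large as $N$.

\begin{lemma}\label{lem:corr}
Let $r\le4$, and let $k_1,\dots,k_r$ be distinct integers. Let $I$ be an interval of integers on which all $n-k_i$ lie in $[1,N]$. Uniformly in these data and in $b\bmod Q$,
\[
 \sum_{\substack{n\in I\\n\equiv b\ (Q)}}\prod_{i}\nu(n-k_i)=\frac{|I|}Q\,\Sg_z(k_1,\dots,k_r)\prod_iD(b-k_i)+o(N),
\]
where $\Sg_z(k_1,\dots,k_r)=\prod_{p>z}(1-r_p/p)(1-1/p)^{-r}$ and $r_p$ is the number of distinct $k_i$ modulo $p$.
\end{lemma}
\begin{proof}
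Expand the $2r$ divisor sums. There are at most $R_0^8=N^{1-8\eta}$ terms, and in each of them the count of $n$ equals its expected value up to $O(1)$. Inserting the Fourier representation of $\vartheta$, we obtain the main term
\[
 \frac{|I|}Q\Bigl(\frac{\log R_0}{c_\vartheta}\Bigr)^r\int_{\R^{2r}}\prod_pE_p\ \prod_i\Theta(t_i)\Theta(t_i')\dd t_i\dd t_i' .
\]
Here $E_p$ is the mean of $\prod_{i:\,p\mid n-k_i}(1-p^{-s_i})(1-p^{-s_i'})$ over $n\bmod p$, with $n\equiv b$ fixed if $p\le z$. Since $\prod_p|E_p|\ll_z\LL^{O(1)}$, we may restrict to $|t_i|,|t_i'|\le\LL^{1/2}$. Write
\[
 E_p=E_p'\prod_i\frac{(1-p^{-1-s_i})(1-p^{-1-s_i'})}{1-p^{-1-s_i-s_i'}},\qquad\Delta=\prod_{i<j}(k_i-k_j).
\]
For $p>z$ we have $E_p'=1+O(1/p)$, and $E_p'=1+O(1/p^2)$ unless $p\mid\Delta$. As $\Delta$ has $O(\LL)$ prime factors, the product of the $E_p'$ over $p>\LL^2$ is $1+O(1/\LL)$. For $p\le\LL^2$, setting all $s_i,s_i'$ equal to zero changes $E_p'$ by $O_z(\LL^{-1/2}(\log p)/p)$. All partial products over these primes are $\ll_z(\log\LL)^{O(1)}$. It follows that
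\[
 \prod_pE_p'=\Sg_z(k_1,\dots,k_r)\prod_iD(b-k_i)+O_z(\LL^{-1/3}).
\]
The remaining Euler product is a quotient of zeta values. It equals $(1+O(\LL^{-1/2}))\prod_is_is_i'/(s_i+s_i')$. The lemma now follows from the identity
\[
 \iint\Theta(t)\Theta(t')\frac{(1+it)(1+it')}{2+it+it'}\dd t\dd t'=c_\vartheta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:norms}
Uniformly for $1\le R\le N$,
\[
 \|\nu\|_4^4\ll N\LL^3,\qquad\|T_i\nu\|_2\ll N^{1/2},\qquad\|BT_i(f-\rho)\|_3\ll N^{1/3}.
\]
\end{lemma}
\begin{proof}
We use Henriot's uniform version~\cite{Henriot} of the Nair--Tenenbaum bound, in the following special case. Let $r\le3$, and let $g_1,\dots,g_r$ be multiplicative with $0\le g_i(p^k)=g_i(p)\le C$. Let $k_1,\dots,k_r\in[0,N]$ be distinct, and put $\Delta=\prod_{i<j}(k_i-k_j)$. Then
\[
 \sum_{\max k_i<n\le2N}\ \prod_ig_i(n-k_i)\ll_C\frac N{\LL^r}\exp\Bigl(\sum_i\sum_{p\le N}\frac{g_i(p)}p\Bigr)\prod_{p\mid\Delta}\Bigl(1+\frac{O_C(1)}p\Bigr).
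\]
Let $g_t(n)=\prod_{p\mid n}2\min\bigl(2,(1+|t|)\log p/\log R_0\bigr)$ for $1\le n\le N$, and let $g_t(n)=0$ otherwise. Then $\sum_{p\le N}g_t(p)/p\ll\log(2+|t|)$. By \eqref{eq:factor} and \eqref{eq:wint},
\[
 |w|\le\int|\Theta(t)|\,g_t\dd t,\qquad|f-\rho|\le2\LL\int|\Theta(t)|\,g_t\dd t .
\]
The case $r=1$ and Minkowski's inequality give $\|w\|_k^k\ll N/\LL$ for $k=4,8$. Thus $\|\nu\|_2^2\ll N\LL$ and $\|\nu\|_4^4\ll N\LL^3$.

In the expansion of $\|A_i\nu\|_2^2$, the terms with equal shifts contribute $O(N\LL/J)=O(N)$. The other terms contribute $O(N)$ by Lemmas~\ref{lem:corr} and~\ref{lem:cited}. Since $\omega_i\le\eta^{-1/2}$, this proves the second bound.

Finally, expand $\|Bg_t\|_3^3$ as an average over three exponents. The triples with exactly $r$ distinct entries have probability $O(K^{r-3})$. By Henriot's bound and Lemma~\ref{lem:rom} with $x=1$, they contribute $\ll K^{r-3}N\LL^{-r}(2+|t|)^{O(1)}$. Hence $\bigl\|B|f-\rho|\bigr\|_3\ll N^{1/3}$. The third bound follows, because $|BT_i(f-\rho)|\le\eta^{-1/2}A_iB|f-\rho|$.
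\end{proof}

\subsection{Squares of lacunary averages}
Fix $i$, and write $T=T_i$ and $S=BT$. An asterisk on an operator denotes its adjoint on $\ell^2(\Z)$. Put $\nu_0=\nu-D\ind_{[1,N]}$.

\begin{lemma}\label{lem:square}
Let $\eps'>0$. If $z$ is large in terms of $\eta$ and $\eps'$, and $N$ is large, then every $H\colon\Z\to[-1,1]$ supported in $[1,2N]$ satisfies
\[
 \Bigl|\sum_x\nu_0(x)\,(S^*H)(x)^2\Bigr|\le\eps'N .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: additional averaging.} For $k\ge1$, put $H_k=B^*\bigl(1-(1-BB^*)^k\bigr)^4H$. Since $x(1-x^2)^k\le k^{-1/2}$ on $[0,1]$, Parseval's identity gives $\|B^*H-H_k\|_2\ll\sqrt{N/k}$. Also $H_k=(B^*)^4H_k'$ for a function $H_k'$ with $\|H_k'\|_\infty\ll_k1$.

By Lemma~\ref{lem:norms} and~\eqref{eq:v2}, we have $\bigl\|T|\nu_0|\bigr\|_2\ll\sqrt N$. Hence, for every bounded $\Phi$,
\[
 \Bigl|\sum_x\nu_0(x)\,\Phi(x)\,T^*(B^*H-H_k)(x)\Bigr|\ll\|\Phi\|_\infty\,N/\sqrt k .
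\]
We may therefore replace one factor $S^*H=T^*B^*H$ by $T^*H_k$, and then the other by $T^*H_{k'}$, with total error at most $\eps'N/2$. Here $k$ and $k'$ depend only on $\eta$ and $\eps'$.

Now $T^*H_k(x)=\E_a\,\omega_i(x+U_a^{(i)})H_k(x+U_a^{(i)})$. Fix the recurrence index in each of the two factors. It remains to bound
\[
 X=\sum_x\nu_0(x)\psi(x)\,\E_{h,h'}\,K_1(x+h)K_2(x+h'),
\]
where $\psi,K_1,K_2$ take values in $[-1,1]$, the function $\psi$ has period $Q$, and $h,h'$ are independent sums of four random powers $2^c$. We must show that $\limsup_{N\to\infty}|X|/N$ tends to zero as $z\to\infty$, uniformly in $\psi,K_1,K_2$.

\emph{Step 2: the opposite vertex.} Substitute $y=x+h+h'$. Then
\[
 X=\sum_{1\le y\le2N}\E_{h,h'}\,(\nu_0\psi)(y-h-h')\,K_1(y-h')\,K_2(y-h).
\]
For fixed $y$, two applications of Cauchy's inequality remove $K_1$ and $K_2$. H\"older's inequality in $y$ then gives
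\begin{equation}\label{eq:box}
 X^4\le(2N)^3\,\E\sum_y\prod_{l=1}^4(\nu_0\psi)(y-k_l),
\end{equation}
where $(k_1,k_2,k_3,k_4)=(h_0+h_0',\,h_0+h_1',\,h_1+h_0',\,h_1+h_1')$ and $h_0,h_1,h_0',h_1'$ are independent copies of $h$.

An integer has $O(1)$ representations as a sum of four powers of two. So the $k_l$ fail to be distinct with probability $O(\LL^{-4})$. Since $\|\nu_0\|_4^4\ll_zN\LL^3$, this case contributes $o(N)$ to the expectation in~\eqref{eq:box}.

Suppose that $\Delta=\prod_{l<l'}(k_l-k_{l'})\ne0$. Expand each $\nu_0$, and apply Lemma~\ref{lem:corr} in every class modulo $Q$. The sum over $y$ has modulus at most
\[
 N\Bigl(\E_y\prod_lD(y-k_l)\Bigr)\Bigl|\sum_{\mathcal I\subseteq\{1,2,3,4\}}(-1)^{|\mathcal I|}\Sg_z\bigl((k_l)_{l\in\mathcal I}\bigr)\Bigr|+o(N).
\]
For an absolute constant $C$ we have
\[
 \E_y\prod_lD(y-k_l)\ll\prod_{\substack{p\mid\Delta\\p\le z}}\Bigl(1+\frac Cp\Bigr),\qquad
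 |\Sg_z-1|\le\Bigl(1+\frac Cz\Bigr)\prod_{\substack{p\mid\Delta\\p>z}}\Bigl(1+\frac Cp\Bigr)-1 .
\]
The signs $(-1)^{|\mathcal I|}$ sum to zero. After expanding the products over $p$, Lemma~\ref{lem:rom} shows that the expectation in~\eqref{eq:box} is $\ll(1/z+\epsilon(z))N+o(N)$. This is the required bound.
\end{proof}

\subsection{Construction of the dense model}
\begin{proof}[Proof of Proposition~\ref{prop:model}]
The bound $\|Tf\|_2\ll\sqrt N$ follows from $f\ll\nu$ and Lemma~\ref{lem:norms}. Since $E$ is invariant, every $g\in\ell^2(\Z)$ satisfies
\begin{equation}\label{eq:proj}
 \|\Pi_ESg\|_2^2=\|S\Pi_Eg\|_2^2\le\eta^{-1}\meas(E)\sup_\m|\widehat g|^2 .
\end{equation}

\emph{Step 1: pointwise estimates.} Let $\alpha\in\m$. By Dirichlet's theorem there is a reduced fraction $k/q$ with $q\le QN/P$ and $|\alpha-k/q|\le P/(qQN)$. The definition of $\m$ forces $q>P$. GRH and partial summation give the classical bound
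\begin{equation}\label{eq:GRH1}
 \widehat f(\alpha)\ll N/\varphi(q)+\sqrt{qN}\,\LL^2\ll_zN^{3/4+\eta}.
\end{equation}
In case (c), \eqref{eq:proj} shows that we may take $g=0$.

In case (a), take $R=1$, so that $\rho=0$. In case (b), take $R=N^{3/8+\delta/2}$. On $[1,N]$, the function $\rho$ is then a sum over the divisors $d\le RR_0=N^{(1+\delta)/2-\eta}$, with coefficients of size $N^{o(1)}$. The standard Type I estimate \cite[Chapter 13]{IK} gives
\[
 |\widehat\rho(\alpha)|\le N^{o(1)}(N/q+RR_0+q)\le N^{o(1)}\bigl(N^{1/2+\eta}+N^{(1+\delta)/2-\eta}\bigr).
\]
Thus, by~\eqref{eq:proj}, in both cases
\begin{equation}\label{eq:rho}
 \|\Pi_ES\rho\|_2=o(\sqrt N).
\end{equation}

\emph{Step 2: a weighted Cauchy inequality.} Graham~\cite{Graham} proved that $\|\Lambda_R\|_2^2=N\log R+O(N)$ for $1\le R\le N$. Since $\Lambda_R(p)=\log R$ for primes $p>R$, the prime number theorem gives $\|f-\Lambda_R\|_2^2=(1+o(1))N\log(N/R)$. In both cases $c_\vartheta\log(N/R)/\log R_0$ is a constant smaller than $m$, because $(1+\eta)/(1-8\eta)<1+10\eta$. By~\eqref{eq:factor}, for every real function $\Phi$,
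\begin{equation}\label{eq:bessel}
 |\langle f-\rho,\Phi\rangle|\le\|f-\Lambda_R\|_2\,\|w\Phi\|_2\le\Bigl(mN\sum_x\nu(x)\Phi(x)^2\Bigr)^{1/2}.
\end{equation}

\emph{Step 3: arbitrary test functions.} Put $\langle\Phi,\Phi'\rangle_D=\sum_{1\le x\le N}D(x)\Phi(x)\Phi'(x)$, and let $\|\cdot\|_D$ be the associated seminorm. Lemma~\ref{lem:fibre} and duality give $\|S^*H\|_D\le\|H\|_2$. We claim that
\begin{equation}\label{eq:dual}
 \langle S(f-\rho),H\rangle\le\sqrt{mN}\,\|S^*H\|_D+O\bigl(\eps\sqrt N\,\|H\|_2\bigr)
\end{equation}
for every real $H$ supported in $[1,2N]$.

We may assume that $\|H\|_2^2=N$ and $\eps<1$. Put $t_0=1$ and $t_{j+1}=(t_j/\eps^2)^3$. Split $H=H^\flat+H^\natural+H^\sharp$ according as $|H|\le t_j$, $t_j<|H|\le t_{j+1}$ or $|H|>t_{j+1}$. For some $j\le\eps^{-2}$ we have
\[
 \|H^\natural\|_2\le\eps\sqrt N,\qquad\|H^\sharp\|_{3/2}\le N^{2/3}t_{j+1}^{-1/3}=\eps^2N^{2/3}/t_j .
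\]
By Lemma~\ref{lem:norms} and H\"older's inequality, $H^\natural+H^\sharp$ contributes $O(\eps N)$ to the left side of~\eqref{eq:dual}.

The number $t_j$ is bounded in terms of $\eps$. Apply Lemma~\ref{lem:square} to $H^\flat/t_j$ with $\eps'\le\eps^2/t_j^2$. Together with~\eqref{eq:bessel}, this gives
\[
 \langle S(f-\rho),H^\flat\rangle\le\sqrt{mN}\,\bigl(\|S^*H^\flat\|_D+\eps\sqrt N\bigr).
\]
To compare $H^\flat$ with $H$, note that $|S^*H^\flat|\ll t_j$ and $T(D\ind_{[1,N]})\le\sqrt{v_i}\,\ind_{[1,2N]}$. By~\eqref{eq:v2},
\[
 |\langle S^*H^\flat,S^*H^\sharp\rangle_D|\ll t_j\,\|S(D\ind_{[1,N]})\|_3\,\|H^\sharp\|_{3/2}\ll\eps^2N .
\]
Consequently
\[
 \|S^*H^\flat\|_D\le\|S^*(H^\flat+H^\sharp)\|_D+O(\eps\sqrt N)\le\|S^*H\|_D+O(\eps\sqrt N),
\]
and~\eqref{eq:dual} follows.

\emph{Step 4: separation.} Let $C$ be the implied constant in~\eqref{eq:dual}; it depends only on $\eta$. Consider the real functions $Sg+g'$ on $[1,2N]$, where $g$ is admissible and supported in $[1,N]$, $\|g\|_*^2\le mN$, and $\|g'\|_2\le C\eps\sqrt N$. They form a compact convex set. The maximum of $\langle\,\cdot\,,H\rangle$ on this set is
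\[
 \sqrt{mN}\,\|S^*H\|_D+C\eps\sqrt N\,\|H\|_2 .
\]
By~\eqref{eq:dual}, no hyperplane separates $S(f-\rho)$ from the set. Hence there is such a $g$ with $\|S(f-\rho-g)\|_2\le C\eps\sqrt N$. Combine this with~\eqref{eq:rho}, and replace $\eps$ by $\eps/(C+1)$.
\end{proof}

\section{Conclusion}\label{sec:end}
Two primes and three lacunary summands represent every large even integer, and the number of representations is $\gg N\log N$. The comparison behind this is between a main term of at least $0.866N$ and a minor-arc contribution of at most $0.865N$. We have not computed the threshold for $N$.

The argument does not give three Fibonacci or Lucas numbers without the power of two, because Lemma~\ref{lem:moment} needs two multiplicatively independent growth rates. It narrowly misses the form $p_1+p_2+L_a+L_b+2^c$, for which the proof of Lemma~\ref{lem:local} gives only $0.850$. It also does not give~\eqref{eq:repr} for odd $N$, which would require an even recurrence term.

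\end{document}
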